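\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\rem}[1]{\medskip\noindent\textsf{Remark #1}\ }
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof#1}\ }
\begin{document}
\title{An obstruction to type II self-similar singularities in the Euler and the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of the 3D Euler and Navier-Stokes equations which converge to a profile after rescaling by an amplitude $A(t)\to\infty$ and a length $\ell(t)$. We assume only that $\ell$ does not increase and that $A\ell$ does not decrease, and we impose no symmetry. A nonzero smooth profile in $L^3(\R^3)$ can occur only at a type II rate, and it is then a stationary Euler flow. Our main result is that such a flow cannot concentrate unless the solution deviates from it by a definite amount: in the mean, by the square root of the small parameter of the problem. This excludes blow-up by slow modulation of a stationary flow. The result also holds for travelling profiles other than Beltrami fields, such as smooth vortex rings. For weak solutions of the Euler equations the lower bound is attained.
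\end{abstract}

\section{Introduction}

A first test of a proposed singularity of a fluid is whether it can keep its shape under rescaling. For the Navier-Stokes equations with Leray's scaling, exact self-similar solutions were excluded in \cite{nec,tsa}; see also \cite{mil}. Hou and Li \cite{hou} and Chae \cite{cha1} excluded solutions which only converge to such a profile, and rotating profiles are studied in \cite{pin}. For the Euler scalings, Chae and Shvydkoy \cite{shv} excluded ranges of exponents by energy arguments. Constantin, Ignatova and Vicol \cite{con1} showed that a smooth profile which is outgoing or axisymmetric has length exponent at least $1/2$, and in \cite{con2} they excluded the corresponding axisymmetric Navier-Stokes singularities. Related scenarios are considered in \cite{ser2}.

In these ans\"atze the fluid turns over a bounded number of times while its amplitude doubles. In many other equations singularities form by a different mechanism, often called bubbling: a stationary solution shrinks slowly compared with its own time scale (see e.g.\ \cite{rap}). We call this the type II case. Chae \cite{cha2} observed that a type II profile for the Euler equations must be a stationary Euler flow. This does not exclude it, since Gavrilov \cite{gav} has constructed smooth stationary flows with compact support.

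In this paper we show that no such flow can bubble by slow modulation, with or without viscosity. A shrinking stationary flow has to satisfy compatibility conditions on each of its Bernoulli surfaces, of the kind familiar from Prandtl-Batchelor theory \cite{bat}. We prove that they can never all be met. In the viscous regime this follows from a maximum principle. In the inviscid regime the obstruction is topological, and no nondegeneracy of the profile is needed.

We now fix the setting. For $\nu\ge0$ and $f\in L^1(0,T;L^\infty(\R^3))$ consider
\begin{equation}\label{sys}
\partial_tv+(v\cdot\nabla)v=-\nabla p+\nu\Delta v+f,\qquad \Div v=0\qquad\text{in }\R^3\times(0,T).
\end{equation}
A \emph{solution} is a weakly continuous map $v:[0,T)\to L^2_{loc}(\R^3)$ which is divergence free and satisfies (\ref{sys}) against divergence free test fields. Classical and Leray-Hopf solutions are included.

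A \emph{scaling law} consists of $C^1$ functions $A,\ell:[0,T)\to(0,\infty)$ and $z:[0,T)\to\R^3$ such that
\[
\ell\ \text{is nonincreasing},\qquad K:=A\ell\ \text{is nondecreasing},\qquad A(t)\to\infty\ \text{as }t\nearrow T.
\]
A \emph{profile} is a smooth divergence free field $V$, bounded together with all its derivatives, such that $U:=V-V_\infty\in L^3(\R^3)$ for some constant vector $V_\infty$. We write $\Om=\curl V$ and $B_\rho=\{|y|<\rho\}$, and set
\[
W(y,t)=\frac{v(z(t)+\ell(t)y,t)-z'(t)}{A(t)}.
\]
We say that $v$ is \emph{asymptotically self-similar with profile $V$} if
\begin{equation}\label{conv}
\lim_{t\nearrow T}\|W(\cdot,t)-V\|_{L^2(B_\rho)}=0\qquad\text{for every }\rho>0.
\end{equation}
The case $V_\infty\ne0$ describes a structure which travels through the surrounding fluid. Our results compare the three quantities
\[
N(t)=\int_0^t\frac A\ell\,ds,\qquad
\La(t)=\log\frac{A(t)}{A(0)}+\nu\int_0^t\frac{ds}{\ell^2},
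\]
\[
\EE_\rho(t)=\int_0^t\frac A\ell\,\|W(\cdot,s)-V\|_{L^2(B_\rho)}^2\,ds.
\]
Here $N$ counts turnover times, $\La$ measures the progress of the collapse and of diffusion, and $\EE_\rho$ accumulates the Reynolds stress of the deviation from the profile. A \emph{stationary Euler flow} is a profile with $(V\cdot\nabla)V+\nabla P=0$. We call it a \emph{travelling Beltrami field} if $V_\infty\ne0$ and $V\times\Om\equiv0$.

\subsection{The Euler Equations}

Here $\nu=0$, so that $\La=\log(A/A(0))$.

\begin{theorem}\label{thE}
Let $\nu=0$, and let $v$ be asymptotically self-similar with a nonconstant profile $V$.
\begin{itemize}
\item[(i)] We have $N(t)/\La(t)\to\infty$ as $t\nearrow T$, and $V$ is a stationary Euler flow.
\item[(ii)] If $V$ is not a travelling Beltrami field, in particular if $V_\infty=0$, then there is $\rho>0$ such that
\begin{equation}\label{low}
\liminf_{t\nearrow T}\frac{\EE_\rho(t)}{\La(t)}>0.
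\end{equation}
\end{itemize}
\end{theorem}

\rem{1.1} Part (ii) is the main point. The small parameter of a type II singularity is $\delta=\La'\ell/A$. A construction by modulation looks for $W=V+\delta V_1+\delta^2V_2+\cdots$. The bound (\ref{low}) excludes not only this, but every solution with $W-V=o(\sqrt\delta)$ in $L^2_{loc}$.

\medskip
For power laws the statement takes the following form.

\begin{cor}\label{coE}
Let $\nu=0$, $a\ge b\ge0$, $a>0$, $z\in\R^3$ and $\beta=a+b-1$. Let $V\in L^3(\R^3)$ be a profile. Suppose that for every $\rho>0$, as $\tau=T-t\to0$,
\begin{equation}\label{pow}
\tau^{a-\frac{3b}2}\Big\|v(\cdot,t)-\frac1{\tau^a}V\Big(\frac{\cdot-z}{\tau^b}\Big)\Big\|_{L^2(z+B_{\rho\tau^b})}=o\big(\min\{1,\tau^{\beta/2}\}\big).
\end{equation}
Then $V=0$.
\end{cor}

In the class of solutions considered here the rate is optimal.

\begin{theorem}\label{thS}
Let $a\ge b>0$ and $a+b>1$. There are a nonzero profile $V\in C_c^\infty(\R^3)$ and a weak solution of the unforced Euler equations for which the left side of (\ref{pow}) is $O(\tau^{(a+b-1)/2})$. For this solution $\EE_\rho=O(\La)$.
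\end{theorem}

\rem{1.2} For smooth unforced solutions a stronger convergence can replace the rate. Suppose that $\nabla\curl v(\cdot,0)$ is bounded, that $\curl W\to\Om$ in $C^1_{loc}$, and that $\Om$ has a closed orbit whose return map does not have the eigenvalue $1$. This orbit persists, so $\curl v(\cdot,t)$ has a closed orbit of period $O(\ell^2/A)=o(1)$. By the transport of vortex lines, $\curl v(\cdot,0)$ has one with the same period. This contradicts (\ref{yorke}) below.

\subsection{The Navier-Stokes Equations}

For $\nu>0$ the quantity $K/\nu$ is the Reynolds number of the collapsing region.

\begin{theorem}\label{thN}
Let $\nu>0$, and let $v$ be asymptotically self-similar with a nonconstant profile $V$. Then $N(t)/\La(t)\to\infty$, and $V$ is a stationary Euler flow. If $V$ is not a travelling Beltrami field, then (\ref{low}) holds for some $\rho>0$.
\end{theorem}

\begin{cor}\label{coN}
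Let $\nu>0$, $a\ge b\ge0$, $a>0$ and $\beta=\min\{a+b-1,\,a-b\}$. If (\ref{pow}) holds for every $\rho>0$ with a profile $V\in L^3(\R^3)$, then $V=0$.
\end{cor}

\rem{1.3} For $a=b=1/2$, condition (\ref{pow}) is local $L^2$ convergence to a Leray profile, as in Theorem 1.5(ii) of \cite{cha1}. No rate is required whenever $\beta\le0$. For $a>b\ge1/2$ the threshold is the inverse square root of the Reynolds number.

\rem{1.4} The blow-up with a smooth force announced by OpenAI in 2026 (see \cite{lei}) uses oscillations to supply a stress to a collapsing background. That background is not of the form considered here. Theorem \ref{thN} allows a force, and shows that a localized stationary profile could not collapse without such a stress either.

\rem{1.5} We do not prove regularity, and we do not exclude type II singularities driven by fluctuations as large as (\ref{low}) demands. Travelling Beltrami fields, profiles with $U\notin L^3$, and rotating or time periodic profiles are also left open.

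\section{Proofs for the Euler equations}

The four lemmas of this section hold for all $\nu\ge0$, and they will be used again in Section 3. We write $\la\cdot,\cdot\ra$ for the $L^2(\R^3)$ pairing, and $\la W\otimes W,\nabla\Phi\ra=\int W_iW_j\partial_i\Phi_j\,dy$. Since $U\in L^3$ has bounded derivatives, $U$ and $\nabla U$ tend to zero at infinity.

\begin{lemma}\label{avg}
Assume (\ref{conv}). Every sequence $t_n\nearrow T$ has a subsequence along which
\[
\frac{\log K(t_n)}{\La(t_n)}\to h,\qquad \frac{-\log\ell(t_n)}{\La(t_n)}\to\g,\qquad \frac{\nu}{\La(t_n)}\int_0^{t_n}\frac{dt}{\ell^2}\to\e,
\]
where $h,\g,\e\ge0$ and $h+\g+\e=1$. Along it, for every divergence free $\Phi\in C_c^\infty(\R^3)$,
\begin{equation}\label{lim}
\frac1{\La(t_n)}\int_0^{t_n}\frac A\ell\la W\otimes W,\nabla\Phi\ra\,dt\to\la hV+\g\,\Om\times y-\e\Delta V,\Phi\ra .
\end{equation}
\end{lemma}

\pf{} The first assertion follows from the monotonicity of $K$ and $\ell$, and from $\La\to\infty$. Test (\ref{sys}) with $A^{-1}\ell^{-3}\Phi((x-z)/\ell)$. The fields $\Phi$, $(y\cdot\nabla)\Phi$, $\Delta\Phi$ and $(W\cdot\nabla)\Phi$ have mean zero, so the constant $z'$ drops out. We obtain
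\[
\frac d{dt}\la W,\Phi\ra+\frac{K'}K\la W,\Phi\ra+\frac{\ell'}\ell\la W,2\Phi+(y\cdot\nabla)\Phi\ra-\frac\nu{\ell^2}\la W,\Delta\Phi\ra
=\frac A\ell\la W\otimes W,\nabla\Phi\ra+r,
\]
where $|r|\le C\|f\|_{L^\infty}/A$ is integrable in time. All the brackets are bounded and converge as $t\nearrow T$, and each of their coefficients has one sign. Integrate over $(0,t_n)$ and divide by $\La(t_n)$. Since $V+(y\cdot\nabla)V=\Om\times y+\nabla(y\cdot V)$, the limit is (\ref{lim}). $\square$

\medskip
This leads to two alternatives. If $\liminf N/\La<\infty$, we choose $t_n$ with $N(t_n)/\La(t_n)\to R\in[0,\infty)$, and (\ref{lim}) gives
\begin{equation}\label{first}
hV+\Om\times(\g y+RV)+\nabla\Pi=\e\Delta V
\end{equation}
for some smooth $\Pi$. If $N/\La\to\infty$, we multiply (\ref{lim}) by $\La/N$ and find $\la V\otimes V,\nabla\Phi\ra=0$. Then $V$ is a stationary Euler flow, that is, (\ref{first}) holds with $h=\g=\e=0$ and $R=1$. In terms of $U$, both equations read
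\begin{equation}\label{firstU}
(h+\g)U+((\g y+RV_\infty)\cdot\nabla)U+R(U\cdot\nabla)U+\nabla P=\e\Delta U.
\end{equation}
When $\g>0$ we may translate $y$ to remove the term $RV_\infty$, and we always do so.

\begin{lemma}\label{press}
In (\ref{firstU}) one may take $P\in L^{3/2}(\R^3)$. If $h+\g+\e=1$, and either $\g=0$ or $\g=1$, then $U=0$.
\end{lemma}

\pf{} Let $\tilde P\in L^{3/2}$ solve $-\Delta\tilde P=R\,\partial_i\partial_j(U_iU_j)$. The field $H=\nabla(P-\tilde P)$ is harmonic. Test (\ref{firstU}) with $\rho^{-3}\psi((y-y_0)/\rho)$, where $\psi\in C_c^\infty$ is radial with integral one, and move all derivatives to $\psi$. By the mean value property, letting $\rho\to\infty$ gives $H(y_0)=0$.

Let $\varphi_\rho=\varphi(\cdot/\rho)$, where $\varphi\in C_c^\infty$ is radially nonincreasing and equals $1$ on $B_1$. Multiplying (\ref{firstU}) by $U\varphi_\rho$, and using $U\in L^3$ and $P\in L^{3/2}$, we find
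\[
\int\big((h+\g)|U|^2+\e|\nabla U|^2\big)\varphi_\rho-\frac12\int|U|^2\Div\big((\g y+RV_\infty)\varphi_\rho\big)=O(\rho^{-1}).
\]
If $\g=0$, the second integral is at most $C\|U\|^2_{L^3(|y|>\rho)}\to0$, so $U=0$. If $\g=1$, we argue as in \cite{shv}. The function $E(\rho)=\int|U|^2\varphi_\rho$ satisfies $\rho E'-E=O(\rho^{-1})$, that is, $(E/\rho)'=O(\rho^{-3})$. Also $E/\rho\to0$, because $U\in L^3$. Hence $E=O(\rho^{-1})$ and $U=0$. $\square$

\begin{pro}\label{P1}
If a profile satisfies (\ref{first}) with $\e=0$ and $h+\g=1$, then it is constant.
\end{pro}

\pf{} By Lemma \ref{press} we may assume $h,\g>0$. We use Kelvin's theorem, as in \cite{con1}, together with an idea from dynamo theory \cite{kla}: growth of flux is bounded by entropy. Put $X=\g y+RU$. After a change of $\Pi$ the equation is $hU+\Om\times X+\nabla\Pi=0$. If $\phi_s$ is the flow of $X$ and $\mathcal C$ is a smooth closed curve, it follows that
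\begin{equation}\label{kel}
\oint_{\phi_{-s}(\mathcal C)}U\cdot dy=e^{hs}\oint_{\mathcal C}U\cdot dy .
\end{equation}
It also follows that
\begin{equation}\label{lya}
X\cdot\nabla\Big(R\Pi-\frac{h\g}2|y|^2\Big)=-h|X|^2 .
\end{equation}

Choose $\rho>R\|U\|_{L^\infty}/\g$ with $\mathcal C\subset B_\rho$, and cut off $U$ outside $B_{2\rho}$ in the definition of $X$. The new field satisfies $X\cdot y>0$ for $|y|\ge\rho$, and it extends smoothly to $S^3=\R^3\cup\{\infty\}$. The map $\phi_{-1}$ sends $\overline{B_\rho}$ into itself and is unchanged there. By (\ref{lya}), all its recurrent points are fixed points. By the Poincar\'e recurrence theorem and the variational principle, its topological entropy is zero.

Yomdin's theorem \cite{yom} states that, for a $C^\infty$ map of a compact manifold, the exponential growth rate of the length of a smooth curve is at most the topological entropy. So the left side of (\ref{kel}) grows subexponentially along the integers. Hence $\oint_{\mathcal C}U\cdot dy=0$ for every $\mathcal C$. Thus $\Om=0$, and $V$ is bounded and harmonic. $\square$

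\medskip
We turn to the type II case. Let $V$ be a stationary Euler flow, with pressure $P\in L^{3/2}$, and define the Bernoulli function
\[
B=P+\tfrac12|V|^2-\tfrac12|V_\infty|^2 .
\]
Since $\nabla P$ is bounded, $B\to0$ at infinity. Moreover,
\begin{equation}\label{bern}
\nabla B=V\times\Om,\qquad [V,\Om]=0,\qquad \Delta B=|\Om|^2+V\cdot\Delta V,
\end{equation}
where $[V,\Om]=(V\cdot\nabla)\Om-(\Om\cdot\nabla)V$. We call $g\in C_c^\infty(\R^3)$ \emph{admissible} if, near each point, it is a smooth function of $B$.

\begin{lemma}\label{comp}
Assume (\ref{conv}), with $V$ a stationary Euler flow. Suppose that (\ref{low}) fails for every $\rho$. Then there are $h,\g,\e\ge0$ with $h+\g+\e=1$, and with $\e=0$ if $\nu=0$, such that for all admissible $g$
\begin{align}
\int g\,\big(h|V|^2+\e|\Om|^2+\g\,y\cdot\nabla B-\e\Delta B\big)\,dy&=0,\label{c1}\\
\int g\,(hV-\e\Delta V)\cdot\Om\,dy&=0.\label{c2}
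\end{align}
\end{lemma}

\pf{} Let $\Phi=gV$ or $\Phi=g\Om$. By (\ref{bern}), $\Phi$ is divergence free and $[V,\Phi]=0$. The field $\Phi\times\Om$ equals $g\nabla B$ or $0$, so it is a gradient. Therefore
\[
(V\cdot\nabla)\Phi+V_j\nabla\Phi_j=[V,\Phi]-\Phi\times\Om+\nabla(V\cdot\Phi)
\]
is the gradient of a compactly supported function. It is thus orthogonal to the divergence free field $w=W-V$. As $\la V\otimes V,\nabla\Phi\ra=0$, we get
\[
\la W\otimes W,\nabla\Phi\ra=\la w\otimes w,\nabla\Phi\ra .
\]
Choose $t_n\nearrow T$ with $\EE_n(t_n)/\La(t_n)\to0$. Then the left side of (\ref{lim}) tends to zero for all these $\Phi$. Using (\ref{bern}) and $(\Om\times y)\cdot V=y\cdot\nabla B$, we obtain (\ref{c1}) and (\ref{c2}). $\square$

\medskip
If $F$ is smooth and vanishes near $0$, then $g=F(B)$ is admissible. With $G(c)=\int_0^cF$, condition (\ref{c1}) becomes
\begin{equation}\label{c3}
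\int F(B)\big(h|V|^2+\e|\Om|^2\big)+\e\int F'(B)|\nabla B|^2=3\g\int G(B).
\end{equation}
The next lemma rests on an identity used in \cite{ser1,nad,cc}.

\begin{lemma}\label{sign}
A stationary Euler flow with $V_\infty=0$ and $B\le0$ vanishes.
\end{lemma}

\pf{} Put $n=y/|y|$, multiply $\Div(V\otimes V)+\nabla P=0$ by $n$, and integrate over $B_\rho$:
\[
\int_{B_\rho}\frac{2B-(V\cdot n)^2}{|y|}\,dy=\int_{\partial B_\rho}\big(P+(V\cdot n)^2\big)\,dS .
\]
Since $|P|+|V|^2\in L^{3/2}$, the right side tends to zero along some sequence $\rho\to\infty$. Hence $V\cdot y\equiv0$. The origin is arbitrary, so $V=0$. $\square$

\medskip
The following proposition is the core of the inviscid argument.

\begin{pro}\label{P2}
Let $V$ be a stationary Euler flow which satisfies (\ref{c1}) and (\ref{c2}) with $\e=0$ and $h+\g=1$. Then $B\equiv0$.
\end{pro}

\pf{} Suppose that $B\not\equiv0$. We call $c\neq0$ \emph{regular} if it is not a critical value of $B$. By Sard's theorem the regular values form an open set of full measure. For regular $c$ the set $\{B=c\}$ is a compact surface, on which $V$ and $\Om$ are independent commuting tangent fields. As in Arnold's structure theorem \cite{arn}, it is a finite union of tori. We call them \emph{level tori}.

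For a level torus $\TT$, let $D(\TT)$ be the bounded open set it encloses, and let $Q(\TT)$ be the volume of $D(\TT)$. We orient $\TT$ as the boundary of $D(\TT)$, and give it the area form $\sigma=dS/|\nabla B|$. This form is preserved by $V$ and by $\Om$.

\smallskip\noindent
\emph{Step 1: the superlevel sets.} A neighborhood of $\TT$ is foliated by level tori. Take admissible functions supported in it. By the coarea formula,
\[
h\int_\TT|V|^2\sigma=-\g\int_\TT(y\cdot\nabla B)\,\sigma=\pm3\g\,Q(\TT),\qquad h\int_\TT(V\cdot\Om)\,\sigma=0 .
\]
The sign is $+$ exactly when $\nabla B$ points into $D(\TT)$. Since $V\ne0$ on $\TT$ and $h+\g=1$, we conclude that $h>0$, that $\g>0$, and that $\nabla B$ points inward on every level torus. With $\theta=h/(3\g)$,
\begin{equation}\label{tor}
\int_\TT|V|^2\sigma=\frac{Q(\TT)}\theta,\qquad\int_\TT(V\cdot\Om)\,\sigma=0 .
\end{equation}
On an outermost torus of a negative level $\nabla B$ would point outward, so $B\ge0$. For regular $c>0$, a component of $\{B>c\}$ lies inside each of its boundary tori. Hence it has only one boundary torus $\TT$, and it equals $D(\TT)$.

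By (\ref{c3}), the image of the measure $|V|^2dy$ under $B$ has the density $\theta^{-1}|\{B>c\}|$ on $(0,\infty)$. So if $\mathcal N\subset(0,\infty)$ is a null set, then $V=0$ almost everywhere on $B^{-1}(\mathcal N)$. The gradient of a smooth function vanishes almost everywhere on its zero set. Therefore
\begin{equation}\label{null}
\Om=0\ \text{ and }\ \nabla\Om=0\qquad\text{almost everywhere on }B^{-1}(\mathcal N).
\end{equation}
In particular, the image $\mu$ of $|\Om|\,dy$ under $B$ is absolutely continuous on $(0,\infty)$. It is finite on $[c,\infty)$ for each $c>0$.

\smallskip\noindent
\emph{Step 2: circulations grow inward.} Let $V^\flat=V\cdot dy$. On a level torus the forms $V^\flat$, $i_V\sigma$ and $i_\Om\sigma$ are closed; the first is closed because $\Om$ is tangent. For a $1$-form $\alpha$ and a tangent field $Y$ we have $\alpha\wedge i_Y\sigma=\alpha(Y)\sigma$. Since $V\times\Om=\nabla B$ points inward, $\sigma(\Om,V)=1$, and so $i_\Om\sigma\wedge i_V\sigma=\sigma$. In particular the class $[i_\Om\sigma]$ is nonzero in the two-dimensional space $H^1(\TT;\R)$.

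The second equation of (\ref{tor}) says that $\int_\TT V^\flat\wedge i_\Om\sigma=0$. Hence $[V^\flat]$ is a multiple of $[i_\Om\sigma]$. Pairing with $i_V\sigma$ and using the first equation, we find
\begin{equation}\label{class}
[V^\flat]=k\,[i_\Om\sigma],\qquad k=\frac{Q(\TT)}{\theta\int_\TT\sigma}>0 .
\end{equation}

For a closed $1$-form $\zeta$ defined near $\TT$, put
\[
\Psi_\zeta(\TT)=\int_\TT V^\flat\wedge\zeta .
\]
Note that $d(V^\flat\wedge\zeta)=\zeta(\Om)\,dy$. Let $\TT_c$ be the family of level tori through $\TT$, parametrized by the level, and let $Q(c)=Q(\TT_c)$. By the formula of Stokes and the coarea formula,
\[
Q'=-\int_{\TT_c}\sigma,\qquad
\frac d{dc}\Psi_\zeta(\TT_c)=-\int_{\TT_c}\zeta(\Om)\sigma=\int_{\TT_c}i_\Om\sigma\wedge\zeta .
\]
Together with (\ref{class}) this gives
\begin{equation}\label{ode}
\frac d{dc}\Psi_\zeta(\TT_c)=\theta\,\frac{|Q'|}Q\,\Psi_\zeta(\TT_c).
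\end{equation}
The next two steps carry this growth across the critical levels.

\smallskip\noindent
\emph{Step 3: the vortex lines are closed.} By the Mayer-Vietoris sequence and Alexander duality, $H_1(\TT;\mathbb Z)$ has a basis $m,l$ with the following properties. The cycle $m$ bounds inside $\TT$ and generates the first homology of the outside. The cycle $l$ bounds outside and generates the first homology of the inside. For closed $\zeta$,
\begin{equation}\label{bil}
\pm\Psi_\zeta(\TT)=\oint_mV^\flat\oint_l\zeta-\oint_lV^\flat\oint_m\zeta .
\end{equation}
We claim that $\oint_mV^\flat=0$ on every level torus.

Fix a level torus $\TT_0$, of level $c_0$. Let $D_0=D(\TT_0)$ and $c_1=\max_{\overline{D_0}}B$. Choose a closed form $\eta$ on a neighborhood of $\overline{D_0}$ with $\oint_l\eta=1$; then $\oint_m\eta=0$. For regular $c\in[c_0,c_1)$ define
\[
J(c)=\sum_D\Big|\int_D\eta(\Om)\,dy\Big|=\sum_D|\Psi_\eta(\partial D)|,
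\]
where $D$ runs over the components of $\{B>c\}$ in $D_0$. By (\ref{ode}), $J$ is nondecreasing on each interval of regular values. For any two regular values $c<c'$, the triangle inequality gives
\[
J(c)\le J(c')+C\mu((c,c']),
\]
where $C$ depends only on $\eta$. The critical values in $[c,c']$ form a compact null set. They can therefore be covered by finitely many intervals, with regular endpoints, of arbitrarily small total $\mu$-measure. It follows that $J$ is nondecreasing on the set of all regular values in $[c_0,c_1)$. But $J(c)\le C\mu((c,c_1])\to0$ as $c\nearrow c_1$. Hence $J(c_0)=0$, and (\ref{bil}) proves the claim.

By (\ref{class}), the number $\lambda(\TT)=|\oint_lV^\flat|$ is now positive. The closed form $i_\Om\sigma$ vanishes nowhere, and its periods are the integer multiples of $\lambda/k$. It thus defines a fibration of $\TT$ over a circle of length $\lambda/k$, and $\Om$ is tangent to the fibres. So all orbits of $\Om$ on $\TT$ are closed. They have a common period $\operatorname{per}(\TT)$, because the flow of $V$ commutes with that of $\Om$ and is transverse to it. Integrating $\sigma$ along the fibres gives $\int_\TT\sigma\ge\operatorname{per}(\TT)\,\lambda/k$. Hence
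\begin{equation}\label{per}
\operatorname{per}(\TT)\le\frac{Q(\TT)}{\theta\,\lambda(\TT)} .
\end{equation}

\smallskip\noindent
\emph{Step 4: $\lambda(\TT_*)\ge\lambda(\TT_0)$ for every level torus $\TT_*\subset D_0$.} Let $c_*$ be the level of $\TT_*$, and let $D_*=D(\TT_*)$. Choose a closed form $\zeta$ on a neighborhood of $\R^3\setminus D_*$ which has integer periods, and period $1$ on the cycle $m$ of $\TT_*$. For regular $c\in[c_0,c_*]$, let $D(c)$ be the component of $\{B>c\}$ which contains $D_*$, and put $\Psi(c)=\Psi_\zeta(\partial D(c))$.

If $D'$ is another component of $\{B>c\}$, then $\zeta$ is closed on $\overline{D'}$. So both $\zeta$ and $V^\flat$ have period zero on the cycle $m$ of $\partial D'$, and $\Psi_\zeta(\partial D')=0$. For regular $c<c'$ in $[c_0,c_*]$, the formula of Stokes on $D(c)\cap\{B\le c'\}$ therefore yields
\[
|\Psi(c)-\Psi(c')|\le C\mu((c,c']).
\]
Thus $\Psi$ extends to an absolutely continuous function on $[c_0,c_*]$. It satisfies (\ref{ode}) almost everywhere, with $Q(c)=|D(c)|$. This $Q$ is monotone and at least $|D_*|$, so the coefficient in (\ref{ode}) is nonnegative and integrable. Consequently $\Psi(c_*)=\kappa\Psi(c_0)$ for some $\kappa\in[1,\infty)$.

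By (\ref{bil}), $|\Psi(c_*)|=\lambda(\TT_*)\ne0$, and $\Psi(c_0)$ is an integer multiple of $\lambda(\TT_0)$. This integer cannot be zero, and the assertion follows.

\smallskip\noindent
\emph{Step 5: the contradiction.} We use Yorke's bound \cite{yor}. If $Y$ is a nonconstant periodic orbit of a $C^1$ field $\Om$, and $|\nabla\Om|\le L$ along $Y$, then
\begin{equation}\label{yorke}
\text{the period of $Y$ is at least }2\pi/L .
\end{equation}
This is Wirtinger's inequality for $Y'$, combined with $|Y''|\le L|Y'|$. By (\ref{per}) and Step 4, every level torus in $D_0$ satisfies
\begin{equation}\label{fin}
\frac{2\pi}{\|\nabla\Om\|_{L^\infty}}\le\operatorname{per}(\TT)\le\frac{Q(\TT)}{\theta\lambda(\TT_0)}\le\frac{|D_0|}{\theta\lambda(\TT_0)} .
\end{equation}
In particular the volumes $Q(\TT)$ are bounded below. Letting the level tend to $c_1$, we see that $D_0\cap\{B=c_1\}$ has positive measure. By (\ref{null}), the set
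\[
Z=\{y\in\overline{D_0}:\ \Om(y)=0,\ \nabla\Om(y)=0\}
\]
is nonempty. It is compact and does not meet $\TT_0$, so it has a boundary point $y_*\in D_0$.

Every neighborhood of $y_*$ contains an open set on which $\Om\ne0$. By (\ref{null}), almost every point of such a set lies on a level torus. So there are points $y_n\to y_*$ on level tori in $D_0$. By (\ref{fin}), the orbits of $\Om$ through them have bounded periods. Since $\Om(y_*)=0$, Gronwall's lemma keeps these orbits within $C|y_n-y_*|$ of $y_*$. Since $\nabla\Om(y_*)=0$, the maximum of $|\nabla\Om|$ on them tends to zero. This contradicts (\ref{yorke}). $\square$

\pf{ of Theorem \ref{thE}} Since $\nu=0$, we always have $\e=0$. If $\liminf N/\La<\infty$, then (\ref{first}) holds, and $V$ is constant by Proposition \ref{P1}. So $N/\La\to\infty$, and $V$ is a stationary Euler flow. If (\ref{low}) fails for every $\rho$, then Lemma \ref{comp} and Proposition \ref{P2} give $B\equiv0$. Thus $V\times\Om\equiv0$, and $V_\infty\ne0$ by Lemma \ref{sign}. $\square$

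\pf{ of Corollary \ref{coE}} Take $A=\tau^{-a}$, $\ell=\tau^b$ and $z$ constant. The left side of (\ref{pow}) is $\|W-V\|_{L^2(B_\rho)}$, so (\ref{conv}) holds. We have $N'=\tau^{-1-\beta}$ and $\La'=a/\tau$. Hence (\ref{pow}) gives $\EE_\rho=o(\La)$ for every $\rho$. By Theorem \ref{thE}, $V=0$. $\square$

\pf{ of Theorem \ref{thS}} We use the following result of De Lellis and Sz\'ekelyhidi \cite{del}. Let $O$ be a ball. Let $(\bar v,\bar u,\bar q)$ be a smooth solution of
\[
\partial_t\bar v+\Div\bar u+\nabla\bar q=0,\qquad\Div\bar v=0\qquad\text{on }\R^3\times[t_1,t_2],
\]
where $\bar u$ is symmetric and trace free, and $\bar v,\bar u$ are compactly supported in $O$. Let $\bar e$ be continuous on $\overline O\times[t_1,t_2]$, with $\frac32\lambda_{\max}(\bar v\otimes\bar v-\bar u)<\bar e$. Then there is a weakly continuous solution $v$ of the Euler equations which equals $\bar v$ at $t_1$ and $t_2$, and which satisfies $\frac12|v|^2=\bar e\,1_O$ almost everywhere at each intermediate time.

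Let $V_0\ne0$ be a compactly supported stationary flow \cite{gav}. Put $V(y)=V_0(y-y_0)-V_0(y+y_0)$, with $y_0$ so large that the two supports are disjoint. Then $V$ is stationary, and $\int V=\int y\times V=0$. The same two integrals vanish for $aV+b(y\cdot\nabla)V$. This field is therefore the divergence of a symmetric tensor $S\in C_c^\infty$. Indeed, write it as $\partial_jM_{ij}$ with $M\in C_c^\infty$. The antisymmetric part of $M$ has mean zero, so it equals $\partial_kL_{ijk}$ with $L_{ijk}=-L_{jik}\in C_c^\infty$. One may take
\[
S_{ij}=\tfrac12(M_{ij}+M_{ji})+\partial_k(L_{ikj}+L_{jki}).
\]

With $A=\tau^{-a}$ and $\ell=\tau^b$, the field $\bar v=AV(x/\ell)$ satisfies
\[
\partial_t\bar v+\Div\Big(\bar v\otimes\bar v-\frac{A\ell}\tau S(x/\ell)\Big)+\nabla\bar p=0 .
\]
Let $\bar u$ be the trace free part of the tensor in brackets. Divide $[0,T)$ into intervals $[t_n,t_{n+1}]$ on which $\tau$ varies by a factor of at most $2$. On each of them apply the quoted result with $O=B_{C_0\ell(t_n)}$ and $\bar e=\frac12|\bar v|^2+C_0A\ell/\tau$, where $C_0$ is a large constant. The pieces join to form a solution $v$, and
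\[
\|v-\bar v\|_{L^2}^2=\|v\|^2_{L^2}-\|\bar v\|_{L^2}^2-2\la v-\bar v,\bar v\ra\le\frac{CA\ell^4}\tau+2|\la v-\bar v,\bar v\ra| .
\]
The last bracket vanishes at each $t_n$. Testing the equation with $\bar v$ shows that it is Lipschitz on compact subintervals of $[0,T)$, with a constant independent of the partition. For a fine enough partition it is thus at most $A\ell^4/\tau$. Dividing by $A^2\ell^3$, we get $\|W-V\|_{L^2}^2\le C\tau^{a+b-1}$. $\square$

\section{Proofs for the Navier-Stokes equations}

When the limit $\e$ in Lemma \ref{avg} is zero, Propositions \ref{P1} and \ref{P2} apply without change. It remains to treat $\e>0$.

\begin{pro}\label{P3}
If a profile satisfies (\ref{first}) with $h=0$, $\e>0$ and $\g+\e=1$, then it is constant.
\end{pro}

\pf{} For $\g=0$ this is Lemma \ref{press}. If $\g>0$ and $R>0$, then by (\ref{firstU}) the field $\tilde U=RU\in L^3(\R^3)$ solves Leray's system
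\[
-\e\Delta\tilde U+\g\tilde U+\g(y\cdot\nabla)\tilde U+(\tilde U\cdot\nabla)\tilde U+\nabla\tilde P=0,\qquad\Div\tilde U=0 .
\]
The theorem of Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{nec} states that every $L^3$ solution of this system vanishes. If $\g>0$ and $R=0$, then $2\g\Om+\g(y\cdot\nabla)\Om=\e\Delta\Om$. Since $\Om\to0$ at infinity, the maximum principle gives $\Om=0$. $\square$

\begin{pro}\label{P4}
Let $V$ be a stationary Euler flow which satisfies (\ref{c1}) with $h,\g\ge0$ and $\e>0$. Then $B\equiv0$.
\end{pro}

\pf{} We first show that $B\le0$. Suppose that $c_1=\max B>0$. For $0<c<c_1$ put $u=(B-c)_+$. In (\ref{c3}) let $F$ run through smooth nondecreasing approximations of $(\,\cdot-c)_+$. We obtain
\[
\e\|\nabla u\|_{L^2}^2\le\tfrac32\g\,\|u\|_{L^2}^2 .
\]
On the other hand, $\nabla u$ vanishes almost everywhere outside $\{c<B<c_1\}$. The inequalities of Sobolev and H\"older give
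\[
\|u\|_{L^2}\le C\|\nabla u\|_{L^{6/5}}\le C\,|\{c<B<c_1\}|^{1/3}\,\|\nabla u\|_{L^2}.
\]
The measure on the right tends to zero as $c\nearrow c_1$, and $u\ne0$. This is a contradiction, so $B\le0$. If $V_\infty=0$, Lemma \ref{sign} now gives $V=0$.

Let $V_\infty\ne0$. Outside a large ball we have $|V-V_\infty|<|V_\infty|/2$. So through every sufficiently distant point there passes a streamline which escapes to infinity in at least one direction. Since $B$ is constant on streamlines and tends to zero, it has compact support. Also $|\nabla B|^2\le C|B|$, because $B\le0$ and $\nabla^2B$ is bounded.

In (\ref{c3}) take $F(c)=\chi(-c/\delta)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then $G(B)\le0$, and hence
\[
\int_{\{B\le-2\delta\}}|\Om|^2\le\frac C\delta\int_{\{-2\delta\le B\le-\delta\}}|\nabla B|^2\le C\,|\{-2\delta\le B<0\}| .
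\]
Letting $\delta\to0$, we find that $\Om=0$ on $\{B<0\}$. So $\nabla B=V\times\Om$ vanishes there, and $B\equiv0$. $\square$

\pf{ of Theorem \ref{thN}} Suppose that $\liminf N/\La<\infty$, so that (\ref{first}) holds. If $K\to\infty$, then
\[
\int_0^t\frac{ds}{\ell^2}=\int_0^t\frac1K\,\frac A\ell\,ds\le o(N(t))+O(1),
\]
and so $\e=0$. If $K$ is bounded, then $h=0$. Thus either Proposition \ref{P1} or Proposition \ref{P3} applies, and $V$ is constant, contrary to the hypothesis. Hence $N/\La\to\infty$, and $V$ is a stationary Euler flow.

If (\ref{low}) fails for every $\rho$, then Lemma \ref{comp} yields (\ref{c1}) and (\ref{c2}). We get $B\equiv0$, from Proposition \ref{P2} if $\e=0$ and from Proposition \ref{P4} if $\e>0$. By (\ref{bern}) and Lemma \ref{sign}, $V$ is a travelling Beltrami field. $\square$

\pf{ of Corollary \ref{coN}} With $A=\tau^{-a}$ and $\ell=\tau^b$ we have $\La'=a\tau^{-1}+\nu\tau^{-2b}$. For $\tau\le1$,
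\[
\frac A\ell\,\tau^\beta=\max\{\tau^{-1},\tau^{-2b}\}\le C\La' .
\]
So (\ref{pow}) implies (\ref{conv}), and $\EE_\rho=o(\La)$ for every $\rho$. By Theorem \ref{thN}, $V=0$. $\square$

\end{document}
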